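# A short proof of almost sure scattering for the one-dimensional nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burq and Thomann proved that the defocusing nonlinear Schrödinger equation on the line, with Gaussian data just below $L^2$, is almost surely globally well posed for $p>1$ and scatters for $p>3$. We give a short proof of their theorem, including its quantitative quasi-invariance statement. The proof rests on one exact transport identity and Jensen's inequality. It uses no local existence theory, Strichartz estimates, fractional chain rule or $L^r$ bounds for Hermite functions. It also removes the logarithm from their decay estimate for all $1<p<5$, which answers a question they raised.

## 1. Introduction

### 1.1. The theorem

Let $p>1$ and consider
$$i\partial_sU+\partial_x^2U=F(U),\qquad F(U)=|U|^{p-1}U,\qquad U(0)=U_0,\qquad (s,x)\in\mathbb R^2. \tag{1.1}$$
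Put
$$S(s)=e^{is\partial_x^2},\qquad q=p+1,\qquad \gamma=\tfrac12-\tfrac1q,\qquad \sigma_0=\min\big(\tfrac{p-1}2,\tfrac12\big)>\gamma .$$
We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R)$. Solutions are understood in the sense of Duhamel's formula.

Let $H=-\partial_x^2+x^2$, with real orthonormal eigenfunctions $He_n=(2n+1)e_n$, and let $\|f\|_{\mathcal H^\sigma}=\|H^{\sigma/2}f\|_2$. Fix $\alpha>0$. Let $\mu$ be the law on $\mathcal H^{-1}$ of
$$\alpha\sum_{n\ge0}\frac{g_n}{\sqrt{2n+1}}\,e_n ,$$
where the $g_n$ are independent standard complex Gaussians with $\mathbb E|g_n|^2=1$. Finally, set
$$V(f)=\frac{2}{\alpha^2q}\|f\|_q^q,\qquad \mu_s=S(s)_\#\mu,\qquad \rho_s=e^{-(1+4s^2)V}\mu_s .$$

**Theorem.** *There is a Borel set $\Sigma$ with $\mu(\Sigma)=1$ such that the following holds for $U_0\in\Sigma$. The constants $C$ may depend on $U_0$; the exponents do not.*

**(a) Global existence.** *Equation (1.1) has a unique solution $U(s)=\Psi_sU_0$ in $C(\mathbb R;L^q)$. For every $\sigma\in[\gamma,\sigma_0)$, this solution belongs to $S(\cdot)U_0+C(\mathbb R;\mathcal H^\sigma)$, is unique in that class, and satisfies*
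$$\|U(s)-S(s)U_0\|_{\mathcal H^\sigma}\le C\langle s\rangle^{K},\qquad K=K(p,\sigma).$$

**(b) Decay.** *For all $s\in\mathbb R$, $\ \|U(s)\|_{p+1}\le C\langle s\rangle^{-\gamma}$.*

**(c) Scattering.** *If $p>3$, there are $\sigma,\eta>0$ and $W_\pm\in\mathcal H^\sigma$ such that, for $\pm s\ge0$,*
$$\|U(s)-S(s)(U_0+W_\pm)\|_{\mathcal H^\sigma}+\|S(-s)U(s)-(U_0+W_\pm)\|_{\mathcal H^\sigma}\le C\langle s\rangle^{-\eta}.$$
*If $p\ge5$, every $\sigma\in(0,\frac12)$ is allowed.*

**(d) Quasi-invariance.** *The measure $(\Psi_s)_\#\mu$ is equivalent to $\mu_s$, and $\mu_s(\Psi_s\Sigma)=1$. For distinct values of $s$ these measures are mutually singular.*

**(e) Quantitative quasi-invariance.** *For every Borel set $A\subset\Sigma$,*
$$\rho_s(\Psi_sA)=\int_A\exp\Big(-V(U_0)-2(5-p)\int_0^s r\,V(U(r))\,dr\Big)\,d\mu(U_0). \tag{1.2}$$
*If $s'$ lies between $0$ and $s$, and $\vartheta=\big(\frac{1+4s'^2}{1+4s^2}\big)^{|p-5|/4}$, then*
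$$\begin{aligned}
\rho_s(\Psi_sA)&\le\rho_{s'}(\Psi_{s'}A)\le\rho_s(\Psi_sA)^{\vartheta}&&\text{if }p\le5,\\
\rho_{s'}(\Psi_{s'}A)&\le\rho_s(\Psi_sA)\le\rho_{s'}(\Psi_{s'}A)^{\vartheta}&&\text{if }p\ge5.
\end{aligned} \tag{1.3}$$

*Parts (a)–(d) also hold when $\mu$ is replaced by its image under $f\mapsto S(s_0)[f(\beta\,\cdot-x_0)]$, for any $s_0,x_0\in\mathbb R$ and $\beta>0$.*

### 1.2. Previous results and what is new

Burq, Thomann and Tzvetkov [6] proved almost sure scattering for $p\ge5$. The best previous result for these measures is due to Burq and Thomann [4, Theorems 1.1, 1.2, 2.2, 2.4 and 11.4]. It is the theorem above with three differences.

* For $1<p<5$, their decay estimate has an extra factor $(1+\log\langle s\rangle)^{1/(p+1)}$. They remark that it could be removed for some $p$ close to $5$. They leave the general case open, both in [4] and in the later survey [5].
* For $p\ge5$, they obtain the first estimate in (c) for $\sigma<\frac{p+1}{4p+2}$, and its unweighted $H^\sigma$ version for $\sigma<\frac12$.
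* They state the inequalities (1.3), but not the identity (1.2).

Remark 7 compares the conventions of the two statements. The threshold $p>3$ is the usual one for scattering [1]. Latocca [11] extended the method of [4] to radial data in higher dimensions. Shen and Wu [14] proved almost sure scattering for a different randomization, with data in $L^2$; our measure $\mu$ gives $L^2$ mass zero.

The only earlier proof of the Burq–Thomann theorem that I know is the original one. It develops a local theory in Strichartz and Besov spaces, separately for three ranges of $p$. It then applies Bourgain's globalization argument, and passes to the limit in the measure inequalities by approximating sets.

The main contribution here is a proof without these steps.

1. Liouville's theorem gives an exact identity for the Galerkin flow. By Jensen's inequality, it transfers moment bounds from $\mu$ to the solution at time $t$.
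2. Transferring one weighted Hölder norm makes the Galerkin solutions converge, by Gronwall's inequality in $L^2$. The same bound gives the $\mathcal H^\sigma$ smoothing directly from Duhamel's formula.
3. The identity survives in the limit and yields decay with no logarithm. An $L^2$ estimate for finite differences then gives scattering.

Several ideas are borrowed. The use of the lens transform and of time-dependent Gibbs weights comes from [6, 4]. So do the inequalities of Lemma 3, which we reprove, and the plan of interpolating convergence in a negative norm with a bound in a positive one. The identity (3.2) is a form of Jarzynski's equality [10]; see [8] for explicit densities in another dispersive setting. Bourgain and Bulut [3] used invariant measures, in place of a fixed point argument, to prove convergence of Galerkin approximations. Estimating the covariance rather than individual eigenfunctions is as in [12]. The uniqueness argument goes back to Ginibre and Velo [9]. No result of [4] or [6] is used.

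### 1.3. Standard tools

We use the dispersive estimate $\|S(s)f\|_q\le|s|^{-\gamma}\|f\|_{q'}$, the Sobolev embeddings $\mathcal H^\gamma\subset L^q$ and $L^{q'}\subset\mathcal H^{-\gamma}$, and the norm equivalence
$$\|f\|_{\mathcal H^a}\simeq\|\langle x\rangle^af\|_2+\|\langle\xi\rangle^a\hat f\|_2\qquad(0\le a\le1).$$
The identity $xS(s)=S(s)(x-2is\partial_x)$ and interpolation show that $S(s)$ is a strongly continuous group on these spaces, with
$$\|S(s)f\|_{\mathcal H^a}\lesssim\langle s\rangle^a\|f\|_{\mathcal H^a}. \tag{1.4}$$

From probability we use four textbook theorems.

* **Kolmogorov** [13, Ch. I]. Let $Y$ be a centred Gaussian field on a unit cube, with $\mathbb E|Y(P)|^2\le A^2$ and $\mathbb E|Y(P)-Y(P')|^2\le A^2|P-P'|^{2a}$, where $0<a\le1$. Then $Y$ has a continuous version. For $0\le a'<a$ and $k<\infty$ it satisfies $\mathbb E\|Y\|_{C^{a'}}^k\le CA^k$, with $C$ independent of $Y$ and $A$.
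* **Fernique** [2, §2.8]. If a measurable seminorm of a centred Gaussian vector is almost surely finite, its $L^k$ norms are $O(\sqrt k)$.
* **Martingale convergence** [15, Ch. 3]. If $Y$ is a Banach-valued random variable in $L^k$, $1\le k<\infty$, its conditional expectations along a generating filtration converge to $Y$ almost surely and in $L^k$.
* **Feldman–Hájek** [2, §§2.7, 6.4]. Two centred Gaussian measures are equivalent or mutually singular. If they are equivalent, their Cameron–Martin quadratic forms differ by a Hilbert–Schmidt form.

## 2. The lens transform and two estimates

For $t\in J=[0,\frac\pi4)$ put
$$s=\tfrac12\tan2t,\qquad \mathscr L_tf(x)=(\cos2t)^{-1/2}e^{-\frac i2x^2\tan2t}f\Big(\frac x{\cos2t}\Big).$$
The classical lens identity is $\mathscr L_tS(s)=e^{-itH}$; see for instance [7]. We have
$$\cos 2t=(1+4s^2)^{-1/2}\simeq\tfrac\pi4-t,\qquad \|f\|_q=(\cos2t)^{\gamma}\|\mathscr L_tf\|_q . \tag{2.1}$$
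Also $F(\mathscr L_tf)=(\cos2t)^{-(p-1)/2}\mathscr L_tF(f)$ and $ds=(\cos 2t)^{-2}dt$. Hence $U$ solves (1.1) for $s\ge0$ if and only if $u(t)=\mathscr L_tU(s)$ satisfies
$$u(t)=e^{-itH}\big(u_0+w(t)\big),\qquad w(t)=-i\int_0^tc(r)\,e^{irH}F(u(r))\,dr, \tag{2.2}$$
where $u_0=U_0$ and
$$c(t)=(\cos2t)^{\frac{p-5}2}.$$
In that case $w(t)=S(-s)U(s)-U_0$.

We write $u=z+v$, with $z(t)=e^{-itH}u_0$ and $v(t)=e^{-itH}w(t)$. The function $c$ is monotone and $c(0)=1$, so $\bar c=\max(1,c)$ is nondecreasing. Expectations are taken with respect to $u_0\sim\mu$. By rotation invariance of the $g_n$, the group $e^{-itH}$ preserves $\mu$.

Fix $\sigma\in(\gamma,\sigma_0)$, and choose $\kappa<\frac12$ with $\sigma<\min(\kappa,\,p\kappa-\frac12)$. Then $q\kappa>1$. The only auxiliary space we need is the space $X$ with norm
$$\|f\|_X=\sup_x\langle x\rangle^\kappa|f(x)|+\sup_{x\ne x'}\frac{|f(x)-f(x')|}{|x-x'|^\kappa}.$$
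It embeds in $L^r$ for $q\le r\le\infty$. Extended by $+\infty$, its norm is lower semicontinuous on $\mathcal H^{-1}$, by the Arzelà–Ascoli theorem.

We measure regularity with the phase-space translations
$$T_\zeta f(x)=e^{i\xi x-h\partial_x}f(x)=e^{i\xi(x-h/2)}f(x-h),\qquad\zeta=(h,\xi)\in\mathbb R^2 .$$
They preserve every $L^r$ norm and commute with $F$. Conjugation by $e^{-itH}$ rotates the pair $(x,-i\partial_x)$, so
$$e^{-itH}T_\zeta e^{itH}=T_{\zeta(t)},\qquad|\zeta(t)|=|\zeta|. \tag{2.3}$$
For $0\le a<b\le1$,
$$\|f\|_{\mathcal H^a}\lesssim\|f\|_2+\sup_{0<|\zeta|\le1}|\zeta|^{-b}\|(T_\zeta-1)f\|_2 . \tag{2.4}$$
Indeed, $\int_{-1}^1|e^{ix\xi}-1|^2|\xi|^{-1-2a}d\xi\gtrsim|x|^{2a}$ for $|x|\ge1$. Integrating this inequality against $|f|^2$ and against $|\hat f|^2$ gives (2.4).

**Lemma 1.** *Let $b_0=\frac12(\kappa-\frac1q)>0$. For $|\zeta|\le1$,*
$$\|(T_\zeta-1)f\|_q\lesssim|\zeta|^{b_0}\|f\|_X,\qquad\qquad\|F(f)\|_{\mathcal H^\sigma}\lesssim\|f\|_X^p .$$

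*Proof.* For $0\le b\le\kappa$,
$$|(T_\zeta-1)f(x)|\lesssim|\zeta|^b\langle x\rangle^{b-\kappa}\|f\|_X .$$
This is clear for $b=0$. For $b=\kappa$, use the Hölder continuity of $f$ and $|e^{i\theta}-1|\le2|\theta|^\kappa$. The other cases are geometric means of these two. Taking $b=b_0$ gives the first claim.

Since $T_\zeta F(f)=F(T_\zeta f)$ and
$$|F(f)-F(g)|\le p\,(|f|+|g|)^{p-1}|f-g|, \tag{2.5}$$
we also get $|(T_\zeta-1)F(f)(x)|\lesssim|\zeta|^b\langle x\rangle^{b-p\kappa}\|f\|_X^p$. Take $\sigma<b<\min(\kappa,p\kappa-\frac12)$, so that $\langle x\rangle^{b-p\kappa}\in L^2$, and apply (2.4). ∎

**Lemma 2.** *For $k\ge1$ we have $(\mathbb E\|u_0\|_X^k)^{1/k}\lesssim\sqrt k$. Almost surely, $z\in C([0,1];L^q\cap L^\infty)$.*

*Proof.* Let $\|f\|_{\mathcal H^1}\le1$. Then
$$|f(x)|^2\lesssim\langle x\rangle^{-1},\qquad|f(x)-f(x')|^2\le|x-x'|,\qquad\|(e^{-i\delta H}-1)f\|_\infty^2\lesssim|\delta|^{1/2}.$$
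The first bound follows from $|f(x)|^2\le2\int_{|y|\ge|x|}|ff'|\,dy$ and Cauchy–Schwarz. The second is Cauchy–Schwarz. The third follows from $\|g\|_\infty^2\le\|g\|_2\|g'\|_2$ and $\|(e^{-i\delta H}-1)f\|_2\le2|\delta|^{1/2}$.

The functions $e_n/\sqrt{2n+1}$ form an orthonormal basis of $\mathcal H^1$. So for every bounded linear functional $\ell$ on $\mathcal H^1$, the Gaussian series $\ell(u_0)$ has variance $\alpha^2\|\ell\|^2$. Consequently, on $Q_n=[0,1]\times[n,n+1]$,
$$\mathbb E|z(t,x)|^2\lesssim\langle n\rangle^{-1},\qquad\mathbb E|z(t,x)-z(t',x')|^2\lesssim\min\big(\langle n\rangle^{-1},\,|x-x'|+|t-t'|^{1/2}\big).$$

Write $\kappa=\frac12-2\varepsilon$. The minimum is $\lesssim\langle n\rangle^{-1+2\varepsilon}|(t,x)-(t',x')|^{\varepsilon}$. When $t=t'$, it is also at most $\langle n\rangle^{-2\varepsilon}|x-x'|^{1-2\varepsilon}$. Kolmogorov's theorem therefore gives a continuous version of $z$ with
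$$\mathbb E\sup_{Q_n}|\langle n\rangle^\kappa z|^k+\mathbb E\|u_0\|_{C^\kappa[n,n+1]}^k\lesssim_k\langle n\rangle^{-k\varepsilon}.$$
Take $k>1/\varepsilon$ and sum over $n\in\mathbb Z$. We find that, almost surely, $u_0\in X$ and $|z(t,x)|\le C\langle x\rangle^{-\kappa}$. Hence the continuous version lies in $C([0,1];L^q\cap L^\infty)$. It agrees with $e^{-itH}u_0$ almost surely at rational times, and so at all times. Fernique's theorem gives the moment bound. ∎

## 3. The transport identity

Let $\Pi_N$ be the orthogonal projection onto $\operatorname{span}(e_0,\dots,e_N)$. Put $F_N(f)=\Pi_NF(\Pi_Nf)$ and $V_N(f)=V(\Pi_Nf)$. Let $u_N$ solve
$$i\partial_tu_N=Hu_N+c(t)F_N(u_N),\qquad u_N(0)=u_0. \tag{3.1}$$
The high modes evolve linearly. The low modes solve a Hamiltonian ODE whose vector field is $C^1$. This ODE conserves the $L^2$ norm, so $u_N$ exists on all of $J$. The energy changes only through its explicit dependence on time:
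$$\frac d{dt}\Big(\alpha^{-2}\|\Pi_Nu_N\|_{\mathcal H^1}^2+c\,V_N(u_N)\Big)=c'\,V_N(u_N).$$

Under $\mu$, the low modes have density proportional to $\exp(-\alpha^{-2}\|\cdot\|^2_{\mathcal H^1})$. Their flow preserves Lebesgue measure, by Liouville's theorem. The high modes are independent of the low modes and keep their law. Changing variables gives, for every Borel function $\varphi\ge0$,
$$\begin{gathered}
\mathbb E\big[\varphi(u_N(t))\,D_N(t)\big]=\int\varphi\,e^{-c(t)V_N}\,d\mu,\\
D_N(t)=\exp\Big(-V_N(u_0)-\int_0^tc'\,V_N(u_N)\,dr\Big).
\end{gathered}\tag{3.2}$$

The choice $\varphi=e^{c(t)V_N}$ shows that $y(t)=V_N(u_N(t))$ satisfies the hypothesis of the next lemma.

**Lemma 3.** *Let $y\ge0$ be a random continuous function on $J$, and let $D(t)=\exp(-y(0)-\int_0^tc'y)$. Assume that $\mathbb E[e^{c(t)y(t)}D(t)]=1$ for all $t$. For an event $A$, put $m(t)=\mathbb E[\mathbf 1_AD(t)]$. Then, for $t'\le t$,*
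$$\begin{aligned}
m(t)&\le m(t')\le m(t)^{c(t')/c(t)}&&\text{if }p\le5,\\
m(t')&\le m(t)\le m(t')^{c(t)/c(t')}&&\text{if }p\ge5.
\end{aligned}$$
*In particular, $m(0)\le m(t)^{1/\bar c(t)}$ and $m(t)\le\mu(A)^{\min(1,c(t))}$.*

*Proof.* We may assume $\mu(A)>0$. Let $\mathbb E_t$ denote expectation for the probability measure $m(t)^{-1}\mathbf 1_AD(t)\,\mu$. Since $c'$ has constant sign, Tonelli's theorem shows that $m$ is locally absolutely continuous, with
$$m'=-c'\,m\,\mathbb E_t[y(t)].$$
So $m$ varies in the direction opposite to $c$. By Jensen's inequality,
$$e^{c\,\mathbb E_t[y]}\le\mathbb E_t[e^{cy}]\le1/m .$$
Therefore
$$\Big(\frac{\log m}c\Big)'=\frac{c'}{c^2}\Big(\log\frac1m-c\,\mathbb E_t[y]\Big)$$
has the sign of $c'$. So $m^{1/c}$ varies in the same direction as $c$. ∎

By Lemma 2 and martingale convergence, $\Pi_Nu_0\to u_0$ in $L^q\cap L^{2p}$, almost surely and in all moments. This has two consequences.

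First, $V_*=\sup_NV_N(u_0)$ is almost surely finite. Hence
$$\nu=e^{-V_*}\mu$$
is a finite measure equivalent to $\mu$.

Second, the truncation error
$$R_N(f)=\|F_N(f)-F(f)\|_2+|V_N(f)-V(f)|$$
tends to $0$ in $L^k(\mu)$ for every $k<\infty$. For its first term, use (2.5), Hölder's inequality and dominated convergence in the bound
$$\|F_N(f)-F(f)\|_2\le\|F(\Pi_Nf)-F(f)\|_2+\|(1-\Pi_N)F(f)\|_2 .$$

**Lemma 4 (transfer).** *For every Borel function $G\ge0$, every $N$ and every $t\in J$,*
$$\int G(u_N(t))\,d\nu\le2\,\|G\|_{L^{2\bar c(t)}(\mu)} .$$

*Proof.* Apply Lemma 3 to $A=\{G(u_N(t))>\lambda\}$. By (3.2), $m(t)\le\mu(G>\lambda)$. Hence
$$\nu(A)\le m(0)\le\mu(G>\lambda)^{1/\bar c(t)}\le\min\big(1,\ \lambda^{-2}\|G\|^2_{L^{2\bar c(t)}(\mu)}\big).$$
Integrate over $\lambda>0$. ∎

In particular, Lemma 2 gives
$$\int\|u_N(t)\|_X^k\,d\nu\le C_k\,\bar c(t)^{k/2}\qquad(k\ge1), \tag{3.3}$$
uniformly in $N$ and $t$.

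## 4. Construction of the solution

**Proposition 5.** *Almost surely, (2.2) has a solution with $w\in C(J;L^2)$. The bound (3.3) holds for $u$. Moreover, for every $t\in J$ and every Borel function $\varphi\ge0$,*
$$\begin{gathered}
\mathbb E\big[\varphi(u(t))\,D(t)\big]=\int\varphi\,e^{-c(t)V}\,d\mu,\\
D(t)=\exp\Big(-V(u_0)-\int_0^tc'\,V(u)\,dr\Big).
\end{gathered}\tag{4.1}$$

*Proof.* **Convergence.** Fix $T<\frac\pi4$, and put $w_N(t)=e^{itH}u_N(t)-u_0\in L^2$. Duhamel's formula for (3.1), the bound (2.5) and Gronwall's inequality give
$$\sup_{[0,T]}\|w_N-w_{N'}\|_2\le\exp\Big(p\int_0^Tc\,\big(\|u_N\|_\infty+\|u_{N'}\|_\infty\big)^{p-1}dt\Big)\int_0^Tc\,\big(R_N(u_N)+R_{N'}(u_{N'})\big)\,dt .$$
By (3.3), the integral in the exponential is bounded in $L^1(\nu)$. By Lemma 4, the last integral tends to $0$ in $L^1(\nu)$ as $N,N'\to\infty$. So $(w_N)$ is Cauchy in measure, with values in $C([0,T];L^2)$.

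Pass to a subsequence that converges almost surely, for every $T<\frac\pi4$, to a limit $w$. Put $u=e^{-itH}(u_0+w)$. By lower semicontinuity and Fatou's lemma, (3.3) holds for $u$.

**The equation.** For $r\in\{q,2p\}$,
$$\|u_N-u\|_r\le\|w_N-w\|_2^{2/r}\big(\|u_N\|_X+\|u\|_X\big)^{1-2/r}.$$
So the left side tends to $0$ in measure for $dt\otimes\nu$, with $t\in[0,T]$. It is also bounded in every $L^k(dt\otimes\nu)$, because $X\subset L^r$. Hence it tends to $0$ in each of these spaces. Using (2.5), and Lemma 4 for $R_N$, we obtain
$$\int_0^T\Big(\|F_N(u_N)-F(u)\|_2+|V_N(u_N)-V(u)|\Big)dt\longrightarrow0\quad\text{in }L^1(\nu).$$
Thus $u$ solves (2.2), and $D_N(t)\to D(t)$ in probability.

**The identity.** By Lemma 3, $\mathbb E[\mathbf 1_AD_N(t)]\le\mu(A)^{\min(1,c(t))}$ for all $A$ and $N$. So the $D_N(t)$ are uniformly integrable, and they converge in $L^1(\mu)$. We can therefore pass to the limit in (3.2) when $\varphi$ is bounded and continuous on $\mathcal H^{-1}$. Such functions determine a finite Borel measure, so (4.1) follows. ∎

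Now put
$$\Theta(t)=\bar c(t)^{-1/2}\|u(t)\|_X+\|z(t)\|_X .$$
By (3.3) for $u$, and because $z(t)$ has law $\mu$, each moment $\int\Theta(t)^kd\nu$ is bounded uniformly in $t$. Fubini's theorem shows that, almost surely,
$$\Theta\in L^k(J)\quad\text{for every }k<\infty. \tag{4.2}$$

From now on, implicit constants may depend on $u_0$. Equation (2.2), Lemma 1 and Cauchy–Schwarz give, for $t'\le t$,
$$\|w(t)-w(t')\|_{\mathcal H^\sigma}\lesssim\int_{t'}^t\bar c^{\,1+p/2}\,\Theta^p\,dr\lesssim\bar c(t)^{1+p/2}|t-t'|^{1/2}. \tag{4.3}$$
The spectral theorem gives $\|(e^{-i\delta H}-1)f\|_{\mathcal H^\gamma}\le2|\delta|^{(\sigma-\gamma)/2}\|f\|_{\mathcal H^\sigma}$. Together with (4.3) and $w(0)=0$, this yields
$$\|v(t)-v(t')\|_q\lesssim\|v(t)-v(t')\|_{\mathcal H^\gamma}\lesssim\bar c(t)^{1+p/2}|t-t'|^{(\sigma-\gamma)/2}. \tag{4.4}$$
In particular, $u=z+v\in C(J;L^q)$.

## 5. Decay and scattering

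**Proposition 6.** *Almost surely the following hold.*

*(i) $\sup_{t\in J}\|u(t)\|_q<\infty$.*

*(ii) If $p>3$, there is $W_+\in\mathcal H^{\varepsilon}$ with*
$$\|w(t)-W_+\|_{\mathcal H^\varepsilon}\lesssim(\tfrac\pi4-t)^{\eta_1},$$
*where $\varepsilon,\eta_1>0$ are deterministic. If $p\ge5$, one can take $\varepsilon=\sigma$ and $\eta_1=\frac12$.*

*Proof.* If $p\ge5$, then $\bar c=1$, and both claims follow from (4.3), (4.4) and Lemma 2. So assume $p<5$. Then $c$ increases from $1$ to $\infty$.

**(i)** Put
$$y(t)=V(u(t)),\qquad B(t)=y(0)+\int_0^tc'y\,dr,\qquad Z=cy-B .$$
Taking $\varphi=e^{c(t)V}$ in (4.1) gives $\mathbb E\,e^{Z(t)}=1$. Since $\int_Jc'/c^2=1$, it follows that
$$M=\int_J\Big(1+\frac{c'}{c^2}\Big)e^{Z}\,dt<\infty\quad\text{almost surely.}$$
Next, $(B/c)'=c'Z/c^2$ and $y=(B+Z)/c$. Therefore
$$y(t)=y(0)+\int_0^t\frac{c'}{c^2}Z\,dr+\frac{Z(t)}{c(t)}\le y(0)+M+\frac{Z(t)}{c(t)}. \tag{5.1}$$

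By continuity, it suffices to bound $\|u(t)\|_q$ for $t$ near $\frac\pi4$. Set $\delta=c(t)^{-L}$, where $L$ is so large that
$$L(\sigma-\gamma)\ge p+2\qquad\text{and}\qquad L(5-p)>2.$$
For $t$ near $\frac\pi4$ we have $\delta\le\frac\pi4-t$, so $c\simeq c(t)$ on $[t-\delta,t]$. This interval contains a point $t'$ with $e^{Z(t')}\le M/\delta$. At that point
$$Z(t')\le\log M+L\log c(t)\le Cc(t'),$$
and (5.1) gives $\|u(t')\|_q\lesssim1$. Finally, by (4.4) and the choice of $L$,
$$\|u(t)-u(t')\|_q\le2\sup_J\|z\|_q+\|v(t)-v(t')\|_q\lesssim1 .$$

**(ii)** Let $3<p<5$. Then $c\simeq(\frac\pi4-t)^{-(5-p)/2}$ belongs to $L^r(J)$ for some $r>1$. By (4.2) and Hölder's inequality, there is $\theta=\theta(p)\in(0,1)$ with $c^{1+\theta/2}\Theta^\theta\in L^1(J)$.

By (i) and Lemma 2, both $\|v\|_q$ and $\|F(u)\|_{q'}=\|u\|_q^p$ are bounded on $J$. Since $\|v\|_X\le c^{1/2}\Theta$, Lemma 1 gives, for $|\zeta|\le1$,
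$$\|(T_\zeta-1)v\|_q\lesssim\min\big(1,\ |\zeta|^{b_0}c^{1/2}\Theta\big)\le|\zeta|^{b_0\theta}c^{\theta/2}\Theta^\theta .$$
The function $w$ is locally absolutely continuous in $L^2$. By (2.2), (2.3) and Hölder's inequality, for almost every $t$,
$$\frac d{dt}\|w\|_2^2=2c\operatorname{Im}\langle F(u),v\rangle\lesssim c$$
and
$$\frac d{dt}\|(T_\zeta-1)w\|_2^2=2c\operatorname{Im}\big\langle(T_{\zeta(t)}-1)F(u),\,(T_{\zeta(t)}-1)v\big\rangle\lesssim|\zeta|^{b_0\theta}\,c^{1+\theta/2}\Theta^\theta .$$
Both right sides are integrable on $J$, and $w(0)=0$. By (2.4), $w$ is bounded in $\mathcal H^{2\varepsilon}$, where $\varepsilon=b_0\theta/8$.

On the other hand, $L^{q'}\subset\mathcal H^{-\gamma}$. So for $t\le t_1<\frac\pi4$,
$$\|w(t_1)-w(t)\|_{\mathcal H^{-\gamma}}\lesssim\int_t^{\pi/4}c\,dr\lesssim(\tfrac\pi4-t)^{(p-3)/2}.$$
Interpolating the two bounds gives $\|w(t_1)-w(t)\|_{\mathcal H^\varepsilon}\lesssim(\frac\pi4-t)^{\eta_1}$, with $\eta_1=\frac{p-3}2\cdot\frac{\varepsilon}{2\varepsilon+\gamma}$. Let $t_1\to\frac\pi4$. ∎

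## 6. Proof of the theorem

Define $U(s)=\mathscr L_t^{-1}u(t)$ for $s\ge0$. Negative times are obtained from the symmetry $U(s)\mapsto\overline{U(-s)}$, since complex conjugation preserves $\mu$. Let $\Sigma$ be a Borel set of full measure on which the almost sure statements above hold, in both time directions and for a sequence $\sigma\uparrow\sigma_0$. The map $\Psi_s$ is Borel on $\Sigma$, as a pointwise limit of continuous maps.

**(a)** We have constructed a solution $U\in C(\mathbb R;L^q)$. Since $U(s)-S(s)U_0=S(s)w(t)$, the continuity and polynomial growth in $\mathcal H^\sigma$ follow from (4.3), (2.1) and (1.4).

Suppose two solutions $U,\widetilde U\in C(\mathbb R;L^q)$ agree at a time $s_1$. On $I=[s_1-\delta,s_1+\delta]$, the dispersive estimate and (2.5) give
$$\sup_I\|U-\widetilde U\|_q\lesssim\delta^{1-\gamma}\sup_I\big(\|U\|_q+\|\widetilde U\|_q\big)^{p-1}\,\sup_I\|U-\widetilde U\|_q .$$
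So they agree near $s_1$. The set of times at which they agree is therefore open and closed, and $U=\widetilde U$. This proves uniqueness, and also that $\Psi_s$ is injective. For $\sigma\ge\gamma$, the class $S(\cdot)U_0+C(\mathbb R;\mathcal H^\sigma)$ is contained in $C(\mathbb R;L^q)$, by Lemma 2 and the Sobolev embedding. So uniqueness holds in that class too.

**(b)** This is Proposition 6(i) combined with (2.1).

**(c)** By Proposition 6(ii) and (2.1),
$$\|S(-s)U(s)-U_0-W_+\|_{\mathcal H^\varepsilon}\lesssim\langle s\rangle^{-\eta_1}\qquad(s\ge0).$$
For $0<a\le\varepsilon$, (1.4) then gives
$$\|U(s)-S(s)(U_0+W_+)\|_{\mathcal H^a}\lesssim\langle s\rangle^{a-\eta_1}.$$
Take $a<\eta_1$. When $p\ge5$, this allows every $a<\frac12$.

**(d) and (e)** Since $\mathscr L_t^{-1}=S(s)e^{itH}$, we have $(\mathscr L_t^{-1})_\#\mu=\mu_s$. By (2.1), $c(t)=(1+4s^2)^{(5-p)/4}$ and
$$c(t)V(\mathscr L_tf)=(1+4s^2)V(f),\qquad c'(t)V(u(t))\,dt=2(5-p)\,s\,V(U(s))\,ds .$$
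So (4.1) says that
$$(\Psi_s)_\#\big(D(t)\,\mu\big)=\rho_s,$$
where $D(t)$ is the integrand in (1.2). Both $D(t)$ and $d\rho_s/d\mu_s$ are positive almost everywhere. Hence $(\Psi_s)_\#\mu$ is equivalent to $\mu_s$.

An injective Borel map sends Borel sets to Borel sets, by the Lusin–Souslin theorem. Evaluating the last identity on $\Psi_sA$ gives (1.2), and equivalence gives $\mu_s(\Psi_s\Sigma)=1$. By (4.1), Lemma 3 applies to $y=V(u)$, and it gives (1.3).

For mutual singularity, the group property reduces us to showing that $\mu_s\perp\mu$ for $s\ne0$. Up to a common factor, the two Cameron–Martin norms are $\|S(-s)f\|_{\mathcal H^1}$ and $\|f\|_{\mathcal H^1}$. Since $e_n$ is real and $\|e_n'\|_2=\|xe_n\|_2$,
$$\|S(-s)e_n\|_{\mathcal H^1}^2=\|e_n'\|_2^2+\|xe_n+2is\,e_n'\|_2^2=(1+2s^2)\|e_n\|_{\mathcal H^1}^2 .$$
So the difference of the two quadratic forms is not Hilbert–Schmidt. The Feldman–Hájek theorem gives $\mu_s\perp\mu$.

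**The other measures.** The map $U\mapsto\beta^{2/(p-1)}U(\beta^2s,\beta x-x_0)$ preserves both (1.1) and the free equation. It changes all the norms involved by bounded factors. Since $\alpha$ is arbitrary, this settles the case $s_0=0$.

Now let $s_0$ be arbitrary. By (d), almost every datum for the new measure has the form $\widetilde U_0=U(s_0)$, where $U$ is one of the solutions already constructed. The corresponding solution is $\widetilde U(s)=U(s+s_0)$. With $W(s)=S(-s)U(s)-U_0$, we have
$$S(-s)\widetilde U(s)-\widetilde U_0=S(s_0)\big(W(s+s_0)-W(s_0)\big).$$
So (a)–(c) for $\widetilde U$ follow from the same statements for $U$ and from (1.4). The new measure is equivalent to the law of $U(s_0)$. Its image at time $s$ is therefore equivalent to the law of $U(s+s_0)$, which gives (d). ∎

**Remark 7 (conventions in [4]).** The weight in [4] is written with $\frac1{p+1}\|f\|_{p+1}^{p+1}$ in place of $V(f)$. This corresponds to $\alpha^2=2$, the normalization used in the computation of [4, §4], whereas [4, §2.1] has $\alpha=1$. We treat every $\alpha$. The estimates for $W_\pm$ are understood for $\pm s\ge0$, as in [4, Theorem 11.4].

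The inequalities (1.3) are stated in [4] for $|s'|\le|s|$, and proved there for times of the same sign. That restriction is necessary when $p\ne5$. Otherwise $s'=-s$ and (1.2) would force $\|U(1)\|_q=\|U(-1)\|_q$ almost surely. To see that this fails, let $f=S(-1)e_0$. Since $f\in\mathcal H^1$, the event
$$\sup_{|s|\le1}\|S(s)(U_0-\varepsilon f)\|_q\le\varepsilon^2$$
has positive probability. For small $\varepsilon$, the dispersive estimate and a continuity argument give $U(s)=\varepsilon S(s)f+O(\varepsilon^2+\varepsilon^p)$ in $C([-1,1];L^q)$ on this event. But $\|S(1)f\|_q>\|S(-1)f\|_q$.
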